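\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ux}{\underline{x}}
\newcommand{\un}{\underline{n}}
\newcommand{\um}{\underline{m}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uz}{\underline{\zeta}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\Pd}{\mathcal{P}_d}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}

\title[Reconstruction of equations for algebroid series]{About the reconstruction of equations for algebroid series in several variables.}
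\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field and let $y_0$ be a Puiseux series in $r\geq 2$ variables which is algebraic over $K[[x_1,\ldots,x_r]]$. Hickel and Matusinski showed how to compute all the polynomials of bounded degree which vanish at $y_0$ up to a given weighted order. We give a short proof of their theorem. Once the denominator of $y_0$ is cleared, all the variables have positive weight, and the problem is one finite linear system. We also prove their variant of the theorem, in which some weights may be zero, by means of one resultant. In both cases, the degree up to which the data must be known is linear in the required order, where the earlier bound was doubly exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $K$ be a field and $\ux=(x_1,\ldots,x_r)$ a tuple of $r\geq 2$ variables. Given integers $p\geq 1$ and $q_1,\ldots,q_{r-1}\geq 0$, we set
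$$\zeta_i:=\left(\frac{x_i}{x_{i+1}^{q_i}}\right)^{1/p}\quad (1\leq i<r),\qquad \zeta_r:=x_r^{1/p},$$
so that $K[[\ux]]\subseteq K[[\uz]]$. When $K$ is algebraically closed of characteristic zero, the union $\mathcal{K}_r$ of the fraction fields of all these rings $K[[\uz]]$ is algebraically closed \cite[Theorem 2.4]{HM23}. It therefore contains all the roots of the nonzero polynomials of $K[[\ux]][y]$. Such roots are called \emph{algebroid}. Their supports have been studied in particular by McDonald \cite{McD95}, Gonz\'alez P\'erez \cite{GP00}, Aroca and Ilardi \cite{AI09}, and Aroca, Decaup and Rond \cite{AR19,ADR22}.

We are concerned with recovering the equations of a series from its coefficients. For series algebraic over $K(\ux)$, this was done by Hickel and Matusinski \cite{HM17,HM19}, following Wilczynski \cite{Wil19}. The equation of an algebroid series has in general infinitely many coefficients, so one looks instead for the polynomials which vanish at the series up to a given order. This problem was solved in \cite{HM23}. Our purpose is to give much shorter proofs of the two forms of that solution.

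\medskip
\noindent$\bullet$ \textbf{The reconstruction theorem.}
\medskip

Let $y_0=f/g$ with $f,g\in K[[\uz]]$ nonzero. Any quotient of elements of $K[[\uz]]$ is expanded as a series $\sum c_{\un}\,\ux^{\un/p}$, $\un\in\Z^r$, whose support is well-ordered for the lexicographic order (see Section \ref{sec:prelim}). For $Q\in K[[\ux]][y]$, the \emph{order} $\ord Q$ is the least total degree in $\ux$ of a monomial of $Q$, with $\ord 0=\infty$. The data of the problem are those of \cite{HM23}. One can compute and test equality in $K$, the coefficients of $f$ and $g$ are available up to any total degree in $\uz$, and the lexicographic valuations of $f$ and $g$ are known.

\begin{theo}\label{theo:main}
Let $d\geq 1$ and $\nu_0\geq 0$ be integers. Let $\ub\in\N^r$ be the lexicographic valuation of $fg$ with respect to $\uz$. Set $q_i':=q_i+\beta_{i+1}+1$ for $1\leq i<r$, and
$$L(\un):=n_r+q'_{r-1}n_{r-1}+q'_{r-1}q'_{r-2}n_{r-2}+\cdots+q'_{r-1}\cdots q'_1n_1.$$
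For every $\nu\in\N$, the algorithm of Section \ref{sec:algo} computes a parametric description of the set of all $Q\in K[[\ux]][y]$ such that $\deg_yQ\leq d$, $\ord Q\leq\nu_0$ and
\begin{equation}\label{eq:cond}
L(\un)\geq\nu\quad\text{for all }\ \tfrac1p\un\in\supp Q(\ux,y_0).
\end{equation}
It uses the coefficients of $f$ and $g$ only up to total degree $\nu+dL(\underline{\alpha})$, where $\ux^{\underline{\alpha}/p}$ is the lexicographically least monomial of $g$.
\end{theo}

This contains \cite[Theorem 1.1]{HM23}. There it is assumed in addition that $K$ is algebraically closed of characteristic zero, and that $y_0$ is a root of a polynomial $P$ with $\deg_yP\leq d$ and $\ord P\leq \nu_0$. The existence of $P$ ensures that the set in question is not empty, but we do not need it for the computation.

The only earlier proof that we know is the original one. It changes variables so that $y_0$ becomes a monomial times a series $\sum c_{\un}(\underline{s})\underline{t}^{\un}$, shows that the $c_{\un}$ are algebraic, bounds their relations by iterated resultants, and builds $Q$ by an induction with several cases. Our proof rests on the observation that $L$ gives \emph{positive} weight to each of the original variables $\zeta_i$. So $K[[\uz]]$ has only finitely many monomials below any given weight. Multiplying $Q(\ux,y_0)$ by $g^d$ brings it into this ring, and (\ref{eq:cond}) becomes a finite linear system.

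\medskip
\noindent$\bullet$ \textbf{Other linear forms.}
\medskip

In \cite[Theorem 5.4]{HM23}, smaller values of the $q_i'$ are allowed, provided that they monomialize $fg$. Some $\zeta_i$ may then have weight zero. In this case there can be infinitely many equations, and the existence of $P$ is needed (Example \ref{ex:sharp}). We prove this variant as well (Theorem \ref{theo:variant} and Corollary \ref{coro:variant}). One resultant shows that it suffices to keep the equations up to a degree which is linear in $\nu$ and $\nu_0$. For $d\geq2$, the corresponding bound in \cite[Section 5.1.4]{HM23} is doubly exponential in $\nu$. The other question treated in \cite{HM23}, a closed formula for the coefficients of a root, is independent of these and is not considered here.

\medskip
Our tools are classical. Lemma \ref{lemma:positive} is a numerical version of the Monomialization Lemma \cite[Lemma 2.2]{HM23}, and an instance of the usual representation of a monomial order by weights \cite[Chapter 1]{Stu96}. The linear system is of Hermite--Pad\'e type, like the Wilczynski matrices of \cite{HM17,HM19}. Resultants are a standard way to bound an order of vanishing: see \cite[Lemma 3.4]{HM23}, and \cite{Ron18} for more general zero estimates. The idea of perturbing a resultant which might vanish is that of Canny \cite{Can90}. No result of these papers is used in the proofs.

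Section \ref{sec:prelim} contains two lemmas on weights. Section \ref{sec:depth} contains the resultant argument, which serves only for the variant. In Section \ref{sec:reconstr} we give the algorithm, the proofs of the theorems and two examples. The whole proof of Theorem \ref{theo:main} consists of Sections \ref{sec:prelim}, \ref{sec:algo} and \ref{sec:proof}.

\section{Preliminaries.}\label{sec:prelim}

We write $|\un|:=n_1+\cdots+n_r$, and we denote by $\Pd$ the set of polynomials of $K[[\ux]][y]$ of degree at most $d$ in $y$. For $\um\in\Z^r$ we have $\uz^{\um}=\ux^{\un/p}$, where $n_1=m_1$ and $n_i=m_i-q_{i-1}m_{i-1}$ for $i>1$. The map $\um\mapsto\un$ is an automorphism of $\Z^r$ which preserves the lexicographic order. So the two sets of variables define the same ordered group of monomials.

The series with well-ordered support in this group form a field. If $\varepsilon$ has positive valuation, each monomial occurs in only finitely many powers $\varepsilon^k$, and $\sum_{k\geq 0}\varepsilon^k$ is the inverse of $1-\varepsilon$ in this field \cite{Neu49}. Let $\uz^{\ug}$ be the lexicographically least monomial of $g$. The expansion of $1/g$ is given by
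\begin{equation}\label{eq:inverse}
g=a\,\uz^{\ug}(1-\varepsilon),\qquad \frac1g=a^{-1}\uz^{-\ug}\sum_{k\geq0}\varepsilon^k,
\end{equation}
where $a\in K\setminus\{0\}$ and $\varepsilon$ has positive valuation.

Let $L(\un)=w_1n_1+\cdots+w_rn_r$ be a linear form with positive integer coefficients. We call $L(\un)$ the \emph{weight} of the monomial $\ux^{\un/p}$. Thus $\uz^{\um}$ has weight $\ell(\um):=\ell_1m_1+\cdots+\ell_rm_r$, where
$$\ell_i:=w_i-q_iw_{i+1}\quad(1\leq i<r),\qquad \ell_r:=w_r.$$
For a series $h$, let $\wt(h)$ be the infimum of the weights of its monomials, with $\wt(0)=\infty$. Condition (\ref{eq:cond}) reads $\wt(Q(\ux,y_0))\geq\nu$. Every monomial of a product is a product of monomials of the factors. So, for integers $k$ and $k'$,
\begin{equation}\label{eq:product}
\wt(h)\geq k\ \text{ and }\ \wt(h')\geq k'\quad\Longrightarrow\quad\wt(hh')\geq k+k'.
\end{equation}

\begin{defi}
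The form $L$ is \textbf{admissible} if $\ell_i\geq0$ for all $i$, and $\ell(\um)\geq\ell(\ug)$ for every monomial $\uz^{\um}$ of $g$.
\end{defi}

\begin{lemma}\label{lemma:positive}
The form $L$ of Theorem \ref{theo:main} is admissible, and $\ell_i\geq1$ for all $i$.
\end{lemma}
\begin{proof}
Here $w_r=1$ and $w_i=q_i'w_{i+1}$. So $\ell_r=1$ and, for $i<r$,
$$\ell_i=(\beta_{i+1}+1)w_{i+1}\geq\beta_{i+1}\ell_{i+1}+\ell_{i+1}.$$
By descending induction, $\ell_i\geq1+\sum_{j>i}\beta_j\ell_j\geq 1$ for all $i$. Let $\uz^{\um}\neq\uz^{\ug}$ be a monomial of $g$, and let $i$ be the first index with $m_i\neq\gamma_i$. Then $m_i>\gamma_i$. Moreover $m_j\geq0$ and $\gamma_j\leq\beta_j$ for all $j$, since $\ub-\ug\in\N^r$ is the valuation of $f$. Hence
$$\ell(\um)-\ell(\ug)\geq\ell_i-\sum_{j>i}\beta_j\ell_j\geq1.\qedhere$$
\end{proof}

For $Q=\sum_{j=0}^d b_j(\ux)y^j\in\Pd$, we set
$$H_Q:=g^d\,Q(\ux,y_0)=\sum_{j=0}^db_jf^jg^{d-j}\ \in K[[\uz]].$$
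Given $\nu\in\N$, we also set $\mu:=\nu+d\,\ell(\ug)$.

\begin{lemma}\label{lemma:clear}
If $L$ is admissible, then $Q\in\Pd$ satisfies (\ref{eq:cond}) if and only if $\wt(H_Q)\geq\mu$.
\end{lemma}
\begin{proof}
We have $\wt(g)\geq\ell(\ug)$, so $\wt(\varepsilon)\geq0$ in (\ref{eq:inverse}), and therefore $\wt(1/g)\geq-\ell(\ug)$. Apply (\ref{eq:product}) to $H_Q=g^dQ(\ux,y_0)$ for one implication, and to $Q(\ux,y_0)=g^{-d}H_Q$ for the other.
\end{proof}

\begin{defi}\label{defi:depth}
Let $L$ be admissible. An integer $N\geq 0$ is a \textbf{depth} if, for every $Q\in\Pd$ with $\wt(H_Q)<\mu$, the series $H_Q$ has a monomial $\uz^{\um}$ with $\ell(\um)<\mu$ and $|\um|\leq N$.
\end{defi}

\section{A linear depth lemma.}\label{sec:depth}

This section is not used for Theorem \ref{theo:main}.

For $F,G\in\Pd$, consider the $K[[\ux]]$-linear map $(A,B)\mapsto AF+BG$, from pairs of polynomials of degree less than $d$ to polynomials of degree less than $2d$. Let $\Res(F,G)\in K[[\ux]]$ be its determinant in the bases of powers of $y$. The degrees of $F$ and $G$ may be less than $d$. We need two facts.
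\begin{enumerate}
\item[(R1)] $\Res(F,G)=AF+BG$ for some $A,B\in K[[\ux]][y]$ of degree less than $d$.
\item[(R2)] For $c\in K$ and $b\in K[[\ux]]$, the element $\Res(F,G+\lambda b(y-c)^d)$ is a polynomial in $\lambda$, in which the coefficient of $\lambda^d$ is $b^dF(\ux,c)^d$.
\end{enumerate}
The first is Cramer's rule. For the second, linearity in the last $d$ columns shows that the coefficient is $b^d\Res(F,(y-c)^d)$. Passing to the bases of powers of $y-c$ does not change this last determinant. Its matrix becomes triangular, with $d$ diagonal entries equal to $F(\ux,c)$ and $d$ equal to $1$.

\begin{lemma}[Depth lemma]\label{lemma:depth}
Let $L$ be admissible and $W:=\max_iw_i$. Assume that $P(\ux,y_0)=0$ for some $P\in\Pd$ with $\ord P\leq\nu_0$. Then
$$N:=rpWd\,(\mu+\nu_0)+(2d-1)|\ug|$$
is a depth.
\end{lemma}
\begin{proof}
Extending $K$ changes no support, so we may assume that $K$ is infinite. Order $\N^r$ first by the value of $\ell$, and then lexicographically. This is a well-order compatible with addition. For nonzero $h\in K[[\uz]]$, let $\ini(h)\in\N^r$ be the least exponent of $h$ for this order. Then $\ini(hh')=\ini(h)+\ini(h')$, and $\ini(g)=\ug$ by admissibility. Let $Q\in\Pd$ satisfy $\wt(H_Q)<\mu$. It is enough to show that $|\ini(H_Q)|\leq N$.

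Some $\ux^{\un}$ with $|\un|\leq\nu_0$ has a nonzero polynomial of $K[y]$ as its coefficient in $P$. Choose $c\in K$ which is not a root of this polynomial, so that $\ord P(\ux,c)\leq\nu_0$. For $\lambda\in K$, set
$$Q_\lambda:=Q+\lambda\,x_r^{\mu}(y-c)^d.$$
The difference $H_{Q_\lambda}-H_Q=\lambda x_r^\mu(f-cg)^d$ has weight at least $\mu$, so
\begin{equation}\label{eq:same}
\ini(H_{Q_\lambda})=\ini(H_Q).
\end{equation}
By (R2), the coefficient of $\lambda^d$ in $\Res(P,Q_\lambda)$ has a monomial $\ux^{\un}$ with $|\un|\leq d(\mu+\nu_0)$. The coefficient of this $\ux^{\un}$ in $\Res(P,Q_\lambda)$ is thus a nonzero polynomial in $\lambda$. Fix $\lambda\in K$ which is not a root of it, and set $R:=\Res(P,Q_\lambda)$. Then $R\neq0$ and $\wt(R)\leq pWd(\mu+\nu_0)$.

For $j\geq i$, the exponent of $\zeta_j$ in $x_i$ is $pq_i\cdots q_{j-1}$, and it is zero for $j<i$. By admissibility $w_i\geq q_i\cdots q_{j-1}w_j$, so this exponent is at most $pw_i$, the weight of $x_i$. Hence the total degree in $\uz$ of a monomial of $K[[\ux]]$ is at most $r$ times its weight. Since $R\in K[[\ux]]$, we get
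\begin{equation}\label{eq:R}
|\ini(R)|\leq r\wt(R)\leq rpWd(\mu+\nu_0).
\end{equation}

Finally, write $R=AP+BQ_\lambda$ by (R1), substitute $y=y_0$ and multiply by $g^{2d-1}$:
$$g^{2d-1}R=\bigl(g^{d-1}B(\ux,y_0)\bigr)\,H_{Q_\lambda}.$$
Both factors on the right lie in $K[[\uz]]$, and they are nonzero since $R\neq 0$. Therefore $|\ini(H_{Q_\lambda})|\leq(2d-1)|\ug|+|\ini(R)|$. We conclude by (\ref{eq:same}) and (\ref{eq:R}).
\end{proof}

\section{Reconstruction of the pseudo-vanishing polynomials.}\label{sec:reconstr}

\subsection{The algorithm.}\label{sec:algo}

Let $L$ be admissible and let a depth $N$ be given. Set $M:=\max\{\mu,\nu_0+1\}$.

\begin{enumerate}
\item Take unknowns $a_{\un,j}$ for $\un\in\N^r$, $|\un|<M$, and $0\leq j\leq d$, listed by nondecreasing $|\un|$. Identify a vector $(a_{\un,j})$ with the polynomial $\sum a_{\un,j}\ux^{\un}y^j$.
\item Writing $[\uz^{\um}]h$ for the coefficient of $\uz^{\um}$ in $h$, form the finite linear system
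\begin{equation}\label{eq:system}
\sum_{\un,j}a_{\un,j}\;[\uz^{\um}]\bigl(\ux^{\un}f^jg^{d-j}\bigr)=0\qquad(\um\in\N^r,\ \ell(\um)<\mu,\ |\um|\leq N).
\end{equation}
Its entries depend only on the coefficients of $f$ and $g$ of total degree at most $N$.
\item By Gaussian elimination, compute a basis $Q_1,\ldots,Q_e$ of its solutions in echelon form: the first nonzero coordinates of $Q_1,\ldots,Q_e$ occupy strictly increasing positions. Let $Q_1,\ldots,Q_s$ be those of order at most $\nu_0$.
\item Return the family
\begin{equation}\label{eq:param}
Q=\lambda_1Q_1+\cdots+\lambda_eQ_e+T,
\end{equation}
where $\lambda_1,\ldots,\lambda_e\in K$, $(\lambda_1,\ldots,\lambda_s)\neq\underline{0}$ and $T\in(\ux)^M\Pd$. The family is empty if $s=0$.
\end{enumerate}

\begin{lemma}\label{lemma:algo}
The family (\ref{eq:param}) consists exactly of the $Q\in\Pd$ with $\ord Q\leq\nu_0$ which satisfy (\ref{eq:cond}). Each of them occurs once.
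\end{lemma}
\begin{proof}
Every $Q\in\Pd$ is uniquely a sum $Q_0+T$, where $Q_0$ is a polynomial as in step (1) and $T\in(\ux)^M\Pd$. Each $x_i$ has weight at least $1$, and $f$ and $g$ have nonnegative weight, so $\wt(H_T)\geq M\geq\mu$. By Lemma \ref{lemma:clear}, $Q$ satisfies (\ref{eq:cond}) if and only if $\wt(H_{Q_0})\geq\mu$. Since $N$ is a depth, this holds if and only if $Q_0$ solves (\ref{eq:system}), that is, $Q_0=\sum\lambda_iQ_i$ for some (unique) $\lambda_i\in K$.

If all the $\lambda_i$ are zero, then $\ord Q\geq M>\nu_0$. Otherwise, by the echelon form, $\ord Q=\ord Q_i$ for the first $i$ with $\lambda_i\neq0$. So $\ord Q\leq\nu_0$ if and only if $(\lambda_1,\ldots,\lambda_s)\neq\underline{0}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}.}\label{sec:proof}

By Lemma \ref{lemma:positive}, the form $L$ is admissible and $|\um|\leq\ell(\um)$ for all $\um\in\N^r$. So every monomial of $K[[\uz]]$ of weight less than $\mu$ has total degree less than $\mu$. Hence $N:=\mu=\nu+dL(\underline{\alpha})$ is a depth, and Lemma \ref{lemma:algo} applies. \qed

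\subsection{Other linear forms.}

\begin{theo}\label{theo:variant}
Assume that $y_0$ is a root of a polynomial of $\Pd$ of order at most $\nu_0$, and let $L$ be any admissible form. For every $\nu\in\N$, the algorithm of Section \ref{sec:algo} computes a parametric description of the set of all $Q\in\Pd$ with $\ord Q\leq\nu_0$ which satisfy (\ref{eq:cond}). It uses the coefficients of $f$ and $g$ only up to total degree
$$rpWd\,\bigl(\nu+d\,\ell(\ug)+\nu_0\bigr)+(2d-1)|\ug|,\qquad\text{where } W=\max_iw_i.$$
\end{theo}
\begin{proof}
Apply Lemma \ref{lemma:algo} with the depth given by Lemma \ref{lemma:depth}.
\end{proof}

The linear forms of \cite[Theorem 5.4]{HM23} are those of the next statement, so that theorem follows.

\begin{coro}\label{coro:variant}
Let $q_i'\geq q_i$ be integers, and set $u_i:=(x_i/x_{i+1}^{q_i'})^{1/p}$ for $i<r$ and $u_r:=x_r^{1/p}$. Assume that $fg$ is a monomial in $\uu$ times a unit of $K[[\uu]]$. Set $w_r:=1$ and, for $i<r$, set $w_i:=q_i'w_{i+1}$ if $q_i'>0$ and $w_i:=1$ if $q_i'=0$. Then $L(\un)=\sum w_in_i$ is admissible, so Theorem \ref{theo:variant} applies to it.
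\end{coro}
\begin{proof}
Each $u_i$ has weight $0$ or $1$, and positive lexicographic valuation. For $i<r$ we have $x_i^{1/p}=u_i\,x_{i+1}^{q_i'/p}$ and $\zeta_i=u_i\,x_{i+1}^{(q_i'-q_i)/p}$. By descending induction, each $\zeta_i$ is a monomial of $K[[\uu]]$. So $\ell_i\geq0$ and $f,g\in K[[\uu]]$. The $u_i$ are prime in $K[[\uu]]$, so the divisor $g$ of $fg$ is also a monomial times a unit. This monomial occurs in $g$ and divides all the others in $K[[\uu]]$. It is therefore both the lexicographically least monomial of $g$ and one of least weight.
\end{proof}

\subsection{Examples.}

In both examples $r=2$, $p=q_1=1$ and $g=1$. Thus $\zeta_1=x_1/x_2$, $\zeta_2=x_2$ and $\mu=\nu$.

\begin{ex}
Let $K$ have characteristic zero, and let $f=\sqrt{1+\zeta_1}=1+\frac12\zeta_1-\cdots$. This is a root of $P=x_2y^2-x_1-x_2$, so we take $d=2$ and $\nu_0=1$. Write
$$Q=A+Bx_2+Cx_1+Dx_2^2+\cdots,$$
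where $A,B,C,D\in K[y]$ have degree at most $2$, and the omitted terms lie in the ideal $(x_1^2,x_1x_2,x_2^3)$. Then
$$H_Q=A(f)+\zeta_2\bigl(B(f)+\zeta_1C(f)\bigr)+\zeta_2^2D(f)+\cdots.$$

The form of Theorem \ref{theo:main} is $L=2n_1+n_2$, for which $\ell_1=\ell_2=1$. For $\nu=3$, the system (\ref{eq:system}) has six equations. They amount to
$$A=0,\qquad B(1)=0,\qquad B'(1)+2C(1)=0,\qquad D(1)=0.$$
A solution has order at most $1$ if and only if $(B,C)\neq(0,0)$.

The form $L=n_1+n_2$ is also admissible, with $\ell_1=0$ and $\ell_2=1$. For $\nu=2$, condition (\ref{eq:cond}) says that the two series $A(f)$ and $B(f)+(f^2-1)C(f)$ vanish. By Lemma \ref{lemma:depth}, this can be checked on the terms of $H_Q$ of degree at most $12$. One finds that $A=0$, $C$ is constant and $B=(1-y^2)C$. So the solutions of order at most $1$ are the polynomials $\lambda P+T$ with $\lambda\neq0$ and $T\in(\ux)^2\mathcal{P}_2$.
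\end{ex}

\begin{ex}\label{ex:sharp}
Let $d=1$ and $L=n_1+n_2$. For $f=1$, the polynomial $Q=y-1$ satisfies (\ref{eq:cond}) for every $\nu$. For $f=1+\zeta_1^k$ with $k\geq1$, it does not satisfy (\ref{eq:cond}) with $\nu=1$. This second series is a root of $x_2^k(y-1)-x_1^k$, which has order $k$, and it agrees with the first one in all degrees less than $k$. So no algorithm can give the conclusion of Theorem \ref{theo:variant} without a bound on the order of an equation, and the coefficients of degree $\nu_0$ may have to be read. Comparing $f=1$ with $f=1+\zeta_2^{\nu-1}$, for $\nu\geq2$, shows the same for the coefficients of degree $\nu-1$. The linear growth of the bound of Theorem \ref{theo:variant} in $\nu$ and $\nu_0$ is therefore optimal.
\end{ex}

\end{document}
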